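\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\IH}{I\!H}
\newcommand{\IC}{I\!C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\title{On Common Refinements and Generalized $h$--Vectors\\
of Polytopes with a Symmetry of Prime Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of A.~A'Campo--Neuen's lower bounds for the
generalized $h$--vector of a rational polytope with a symmetry of prime
order $p$ that fixes no boundary point. Subdividing the fan
symmetrically does not change the traces of the symmetry on
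intersection cohomology. So these traces can be read off from a product
of projective spaces, where the action on cohomology is trivial.
\end{abstract}

\section{Introduction}

A symmetry forces the $h$--vector of a polytope to be large. R.~Stanley
showed that the cross--polytope has the smallest $h$--vector among
centrally symmetric simplicial polytopes (see \cite{St1}). R.~Adin found
the corresponding bounds for rational simplicial polytopes with a
symmetry of prime order $p$ that fixes no boundary point (see
\cite{Ad}). A.~A'Campo--Neuen removed the assumption that the polytope
is simplicial by passing to the generalized $h$--vector (see
\cite{AC1}). For $p=2$ she later gave a second proof, which also covers
nonrational polytopes (see \cite{AC2}).

These proofs share one plan. They introduce an infinite--dimensional
graded module: the Stanley--Reisner ring, the torus--equivariant
intersection cohomology, or its combinatorial version. This module is
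free over a polynomial ring, and it splits into pieces indexed by the
faces. One checks that both structures are compatible with the symmetry
and compares the two resulting expressions for a refined Poincar\'e
series. The bound is the outcome of this computation.

The aim of this note is to prove the theorem of \cite{AC1} without the
module and without the computation. We compare the given polytope
directly with the one that attains the bound. Their fans have a
symmetric common refinement. A refinement adds to the intersection
cohomology only summands belonging to nonzero cones, and since the
symmetry moves each such cone, these summands contribute nothing to its
trace. So the traces are the same for both polytopes. For the extremal
polytope the action is trivial, and the traces are the Betti numbers.
The theorem then says that the trace of a map of order $p$ is at most
the dimension, and congruent to it modulo $p$.

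As in \cite{AC1}, we use the description of the generalized $h$--vector
by intersection Betti numbers and the hard Lefschetz theorem. The only
other substantial input is the decomposition theorem, in its ordinary
form without a symmetry. It comes from the same source \cite{BBD} as the
hard Lefschetz theorem, and its version for fans is much the easier of
the two (see \cite{BBFK}).

Several ingredients are borrowed. The use of an invariant Lefschetz
class is from \cite{St1}, and the extremal polytope is from \cite{Ad}.
Studying subdivisions by means of the decomposition theorem goes back to
Stanley \cite{St3}; A.~Stapledon \cite{Sp} develops the combinatorics of
subdivisions in the presence of a finite group. The values of the traces
are also known: they are equivalent to Proposition~2.2 of \cite{AC1},
and for simplicial fans they follow from the character formulas of
J.~Stembridge \cite{Ste} and T.~Gui \cite{Gu}. None of these formulas is
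used here. Our contribution is to obtain the traces by comparison with
the extremal example, an argument that we have not seen elsewhere.

Section~1 fixes the notation and states the theorem. In Section~2 we
deduce it from a statement about traces (Proposition~\ref{traces}).
Section~3 recalls the facts about intersection complexes needed for that
statement, which is proved in Section~4.

\section{Symmetric Polytopes and the Lower Bound}

Let $P\subset\RR^n$ be a rational polytope of dimension $n$ whose center
of mass is the origin. Let $A$ be a symmetry of $P$ of prime order $p$,
i.e.\ a linear map of order $p$ with $A(P)=P$. It permutes the vertices,
so $A\in\GL_n(\QQ)$. We assume throughout that $A$ fixes no point of the
boundary of $P$.

Every ray from the origin meets the boundary, so $A-1$ is invertible.
From $A^p=1$ we get
\begin{equation}\label{norm}
\Phi(A)=0,\qquad\text{where }\Phi(x):=1+x+\dots+x^{p-1}.
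\end{equation}
The polynomial $\Phi$ is irreducible over $\QQ$. Thus $A$ makes $\QQ^n$
a vector space over the field $\QQ[x]/(\Phi)$. We fix a basis
$v_1,\dots,v_r$ over this field. Then $n=r(p-1)$, and the vectors
$A^kv_i$ with $0\le k\le p-2$ and $1\le i\le r$ are a basis of a lattice
$N\subset\QQ^n$. By \eqref{norm} we have $A(N)=N$.

The \emph{generalized $h$--vector} $(h_0,\dots,h_n)$ of $P$ lists the
coefficients of the polynomial $h_P$ given by Stanley's recursion (see
\cite{St2}). One puts $g_\emptyset=1$ and $\dim\emptyset=-1$. For a
nonempty polytope $Q$ one sets
\[
h_Q(x)=\sum_{F}(x-1)^{\dim Q-\dim F-1}g_F(x),
\]
where $F$ runs over all faces other than $Q$, including the empty one,
and $g_Q$ is the part of $(1-x)h_Q(x)$ of degree at most $(\dim Q)/2$.

\begin{theorem}[A'Campo--Neuen]\label{main}
Let $P$ be an $n$--dimensional rational polytope having a symmetry of
prime order $p$ that fixes no boundary point. Then $r=n/(p-1)$ is an
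integer, and the coefficients of
\[
\sum_{j=0}^n d_jx^j:=h_P(x)-(1+x+\dots+x^{p-1})^r
\]
are multiples of $p$ satisfying
\[
d_j=d_{n-j}\quad\text{for all }j,\qquad
0\le d_0\le d_1\le\dots\le d_{\lfloor n/2\rfloor}.
\]
So this polynomial is symmetric and unimodal, with nonnegative
coefficients.
\end{theorem}

We have already seen that $r$ is an integer. From now on we write
$\Phi(x)^r=\sum_{j=0}^n c_jx^j$, so that $d_j=h_j-c_j$.

\section{Toric Varieties and Traces on Intersection Cohomology}

By an \emph{$A$--fan} we mean a complete rational fan in $\RR^n$ whose
cones are permuted by $A$. Together with the lattice $N$, an $A$--fan
$\Delta$ defines a complete toric variety $X_\Delta$ with dense torus
$T=N\otimes\CC^*$ (see \cite{Fu}). The map $A$ induces an automorphism
of $T$ of order $p$ that extends to each $X_\Delta$. We denote all these
automorphisms by $\varphi$.

The cones over the proper faces of $P$, together with the zero cone,
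form an $A$--fan $\Delta_P$, and $X_P:=X_{\Delta_P}$ is projective. Let
$\IH^*$ denote intersection cohomology of middle perversity with
rational coefficients. It is a module over ordinary cohomology, and the
pullback $\varphi^*$ is compatible with this structure. We use two
classical facts.

\begin{itemize}
\item[(a)] \emph{Betti numbers} (\cite{Fi}, \cite{DL}). We have
$\dim\IH^{2j}(X_P)=h_j$ for $0\le j\le n$.
\item[(b)] \emph{Hard Lefschetz theorem} (\cite[6.2.10]{BBD}). If
$\omega\in H^2(X_P;\QQ)$ is the class of an ample line bundle, then
$\omega^k\colon\IH^{n-k}(X_P)\to\IH^{n+k}(X_P)$ is bijective for all
$k\ge0$.
\end{itemize}

The following proposition is proved in Section~4.

\begin{proposition}\label{traces}
For every $A$--fan $\Delta$ and $0\le j\le n$, the trace of $\varphi^*$
on $\IH^{2j}(X_\Delta)$ equals $c_j$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
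By (a) and (b) we have $h_j=h_{n-j}$. Since also $c_j=c_{n-j}$, we get
$d_j=d_{n-j}$.

Let $\psi$ be an endomorphism of a finite--dimensional rational vector
space $W$ with $\psi^p=1$. Its characteristic polynomial has the form
$(x-1)^l\Phi(x)^m$ with integers $l,m\ge0$, so
\begin{equation}\label{dimtr}
\dim W-\tr\psi=\bigl(l+(p-1)m\bigr)-(l-m)=pm.
\end{equation}

Take any ample class $\omega_0$ on $X_P$. Then
$\omega:=\sum_{k=0}^{p-1}(\varphi^*)^k\omega_0$ is ample and invariant.
For $0\le j\le n/2$, multiplication
$\omega\colon\IH^{2j-2}(X_P)\to\IH^{2j}(X_P)$ commutes with $\varphi^*$,
and it is injective by (b). Its cokernel has dimension $h_j-h_{j-1}$ by
(a), and $\varphi^*$ acts on it with trace $c_j-c_{j-1}$ by
Proposition~\ref{traces}. (Terms with index $-1$ are zero.) By
\eqref{dimtr}, the difference $d_j-d_{j-1}$ is a nonnegative multiple of
$p$. Together with $d_j=d_{n-j}$ this gives all the assertions.
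\end{proof}

\section{Intersection Complexes and Refinements}

Let $\Delta$ be an $A$--fan and $X:=X_\Delta$. We work in the derived
category of sheaves of rational vector spaces on $X$. For an irreducible
closed subvariety $V\subset X$, let $\IC_V$ be its intersection complex,
extended by zero and normalized to be perverse. Thus
$\IC_X|_T=\QQ_T[n]$ and $\IH^i(X)=H^{i-n}(X;\IC_X)$.

Each $\IC_V$ is a simple perverse sheaf with support $V$ (see
\cite[4.3.1]{BBD}). So a nonzero morphism between two of them is an
isomorphism, and we obtain:

\begin{itemize}
\item[(c)] \emph{Schur's lemma.} If $V\ne V'$, every morphism
$\IC_V\to\IC_{V'}$ is zero. A morphism $\IC_X\to\IC_X$ is determined by
its restriction to $T$.
\end{itemize}

Since $\varphi$ is an automorphism, $\varphi_*\IC_V\simeq
\IC_{\varphi(V)}$. In particular there is exactly one morphism
\[
u_X\colon\IC_X\to\varphi_*\IC_X
\]
that is given over $T$ by pulling back locally constant functions. For
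any complex $K$ we have $H^*(X;\varphi_*K)=H^*(X;K)$, so a morphism
$K\to\varphi_*K$ induces an endomorphism of $H^*(X;K)$. The one induced
by $u_X$ is the pullback $\varphi^*$ on $\IH^*(X)$.

A complete rational fan $\Delta'$ \emph{refines} $\Delta$ if each of its
cones lies in a cone of $\Delta$. Then the identity of $T$ extends to a
proper toric morphism $\pi\colon X_{\Delta'}\to X$ with $\pi^{-1}(T)=T$.
We write $V(\sigma)\subset X$ for the orbit closure belonging to
$\sigma\in\Delta$. Then $V(0)=X$, the other $V(\sigma)$ are disjoint
from $T$, and $\varphi(V(\sigma))=V(A\sigma)$.

\begin{itemize}
\item[(d)] \emph{Decomposition theorem} (\cite[6.2.5]{BBD}; for this
toric form see \cite[Theorem~D]{CMM}). The complex
$R\pi_*\IC_{X_{\Delta'}}$ is isomorphic to a finite direct sum of
complexes $\IC_{V(\sigma)}[s]$ with $\sigma\in\Delta$ and $s\in\ZZ$.
\end{itemize}

We will not need the splitting in (d) to be compatible with $\varphi$,
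because a trace can be computed from the diagonal blocks of any direct
sum decomposition.

\section{Proof of Proposition~\ref{traces}}

\begin{lemma}\label{refine}
If an $A$--fan $\Delta'$ refines an $A$--fan $\Delta$, then for every
$i$ the traces of $\varphi^*$ on $\IH^i(X_{\Delta'})$ and on
$\IH^i(X_\Delta)$ are equal.
\end{lemma}

\begin{proof}
Put $X:=X_\Delta$ and $Z:=X_{\Delta'}$. Using (d), write
\[
K:=R\pi_*\IC_Z\simeq\bigoplus_a K_a,\qquad K_a=\IC_{V(\sigma_a)}[s_a].
\]
The maps $\pi\varphi$ and $\varphi\pi$ agree on $T$, hence on $Z$. So
$u:=R\pi_*(u_Z)$ is a morphism $K\to\varphi_*K$, and it induces
$\varphi^*$ on
\[
\IH^i(Z)=H^{i-n}(X;K)\simeq\bigoplus_a H^{i-n}(X;K_a).
\]
The diagonal blocks of $\varphi^*$ are induced by the diagonal
components $u_a\colon K_a\to\varphi_*K_a$ of $u$.

Suppose that $\sigma_a\ne0$. Then $A\sigma_a\ne\sigma_a$: by
\eqref{norm}, an $A$--stable cone containing a vector $v$ also contains
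$Av+\dots+A^{p-1}v=-v$, whereas $\sigma_a$ contains no line. Now
$u_a[-s_a]$ is a morphism $\IC_{V(\sigma_a)}\to\IC_{V(A\sigma_a)}$, so
$u_a=0$ by (c).

Over $T$ the map $\pi$ is the identity, so $K|_T=\QQ_T[n]$. Hence
exactly one index $a$ has $\sigma_a=0$, and for it $K_a=\IC_X$. All
other summands vanish on $T$, so $u_a|_T$ is the pullback of locally
constant functions. By (c) we get $u_a=u_X$.

Thus one diagonal block is the action of $\varphi^*$ on $\IH^i(X)$, and
all the others are zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{traces}]
Any two $A$--fans are refined by a third, formed by the intersections of
a cone of the first with a cone of the second. So by Lemma~\ref{refine}
it suffices to check the proposition for a single $A$--fan.

For each $i$, the $p$ vectors $v_i,Av_i,\dots,A^{p-1}v_i$ have sum zero,
and the first $p-1$ of them are a basis of a lattice $N_i$, with
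$N=N_1\oplus\dots\oplus N_r$. The cones spanned by proper subsets of
these $p$ vectors form the standard fan of $\PP^{p-1}$ with respect to
$N_i$. The product of these $r$ fans is an $A$--fan; it is the fan of
Adin's extremal polytope. Its toric variety is
\[
Y=(\PP^{p-1})^r,
\]
on which $\varphi$ permutes the homogeneous coordinates of each factor
cyclically. Since $Y$ is smooth, $\IH^*(Y)=H^*(Y;\QQ)$. This ring is
generated by the hyperplane classes of the factors, and $\varphi^*$
fixes each of them. So $\varphi^*$ is the identity, and its trace in
degree $2j$ is $\dim H^{2j}(Y;\QQ)=c_j$.
\end{proof}

\begin{thebibliography}{BBFK}

\bibitem[AC1]{AC1} A.~A'Campo--Neuen, \emph{On generalized $h$--vectors
of rational polytopes with a symmetry of prime order}, Discrete Comput.
Geom. \textbf{22} (1999), 259--268; arXiv:math/9807069.

\bibitem[AC2]{AC2} A.~A'Campo--Neuen, \emph{On toric $h$--vectors of
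centrally symmetric polytopes}, Arch. Math. \textbf{87} (2006),
217--226; see also arXiv:math/0301303.

\bibitem[Ad]{Ad} R.~M.~Adin, \emph{On face numbers of rational
simplicial polytopes with symmetry}, Adv. Math. \textbf{115} (1995),
269--285.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne,
\emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982), 5--171.

\bibitem[BBFK]{BBFK} G.~Barthel, J.--P.~Brasselet, K.--H.~Fieseler,
L.~Kaup, \emph{Combinatorial intersection cohomology for fans},
T\^ohoku Math. J. \textbf{54} (2002), 1--41.

\bibitem[CMM]{CMM} M.~A.~de~Cataldo, L.~Migliorini,
M.~Musta\c{t}\u{a}, \emph{Combinatorics and topology of proper toric
maps}, J. reine angew. Math. \textbf{744} (2018), 133--163;
arXiv:1407.3497.

\bibitem[DL]{DL} J.~Denef, F.~Loeser, \emph{Weights of exponential sums,
intersection cohomology, and Newton polyhedra}, Invent. Math.
\textbf{106} (1991), 275--294.

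\bibitem[Fi]{Fi} K.--H.~Fieseler, \emph{Rational intersection cohomology
of projective toric varieties}, J. reine angew. Math. \textbf{413}
(1991), 88--98.

\bibitem[Fu]{Fu} W.~Fulton, Introduction to Toric Varieties, Annals of
Math. Studies \textbf{131}, Princeton University Press, 1993.

\bibitem[Gu]{Gu} T.~Gui, \emph{Complete simplicial fans,
Stanley--Reisner rings, and equivariant $h$--polynomials}, preprint
(2026), arXiv:2605.15061.

\bibitem[Sp]{Sp} A.~Stapledon, \emph{Subdivisions of lower Eulerian
posets and KLS theory}, preprint (2025), arXiv:2511.16612.

\bibitem[St1]{St1} R.~Stanley, \emph{On the number of faces of
centrally--symmetric simplicial polytopes}, Graphs Combin. \textbf{3}
(1987), 55--66.

\bibitem[St2]{St2} R.~Stanley, \emph{Generalized $h$--vectors,
intersection cohomology of toric varieties, and related results}, in:
Commutative Algebra and Combinatorics, Adv. Stud. Pure Math.
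\textbf{11}, North--Holland, 1987, 187--213.

\bibitem[St3]{St3} R.~Stanley, \emph{Subdivisions and local
$h$--vectors}, J. Amer. Math. Soc. \textbf{5} (1992), 805--851.

\bibitem[Ste]{Ste} J.~R.~Stembridge, \emph{Some permutation
representations of Weyl groups associated with the cohomology of toric
varieties}, Adv. Math. \textbf{106} (1994), 244--301.

\end{thebibliography}

\end{document}
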